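\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\SF}{\mathbb{S}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Symm}{\mathfrak{S}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\Kb}{\overline{K}}

\begin{document}

\title[Koszul homology and symmetric $0/1$ matrices]{The Koszul homology algebra of the second Veronese via symmetric $0/1$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
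\subjclass[2020]{Primary: 13D02; Secondary: 05E05, 05E10.}

\begin{abstract}
We give a short proof of the theorem of Conca, Katth\"an and Reiner that, in characteristic zero, the lowest linear strand generates the Koszul homology algebra of the second Veronese subring of a polynomial ring. The proof rests on one inequality for symmetric $0/1$ matrices. The decomposition of the homology into Schur modules is not assumed, and comes out of the argument.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a standard graded algebra over a field $\kk$. The homology $H(R)=\bigoplus H_i(R)_j$ of the Koszul complex on a basis of $R_1$ is a bigraded algebra, whose components have the graded Betti numbers of $R$ as their dimensions. When $R$ is a Koszul algebra, Avramov, Conca and Iyengar \cite{ACI1,ACI2} showed that $H_i(R)_j$ vanishes for $j>2i$ and is spanned by products of classes from $H_1(R)_2$ for $j=2i$. Avramov asked whether more is true.

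\begin{Question}
If $R$ is Koszul, does the lowest linear strand $\bigoplus_i H_i(R)_{i+1}$ generate the algebra $H(R)$?
\end{Question}

A counterexample appears in \cite[Thm.~3.15]{BDGMS}. Conca, Katth\"an and Reiner \cite{CKR} obtained a positive answer in characteristic zero for the second Veronese subring of $S=\kk[x_1,\dots,x_n]$. They deduced it from a stronger theorem: certain cycles introduced by Bruns, Conca and R\"omer \cite{BCR} minimally generate the Koszul homology $H_*(\mm^2)$ of the square of $\mm=(x_1,\dots,x_n)$. The purpose of this note is to prove that theorem, and the accompanying description of module generators, more simply.

The proof in \cite{CKR} begins with the fact, due to J\'ozefiak, Pragacz and Weyman \cite{JPW} and Reiner and Roberts \cite{RR}, that $H_*(\mm^2)$ is the sum of the Schur modules of self-conjugate shape. It then places products of cycles in the correct summands by an induction using polynomial functors and the Littlewood--Richardson rule. The decomposition is itself a substantial result. It is equivalent \cite{KRW} to Bouc's theorem on matching complexes \cite{Bouc}, and it has been reproved by computing a Laplacian \cite{DW} and by analyzing each isotypic subcomplex \cite{Netay}. Recently Sam, VandeBogert and Weyman \cite{SVW} proved, in characteristic zero, that the Tor algebras of generic, symmetric and skew-symmetric determinantal rings are generated by their first strands and are Koszul for the strand grading. This includes the statement about the second Veronese. Their work has a much wider scope and also starts from the known Schur module decompositions; we have not compared its generation argument with ours step by step.

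Our approach needs neither the decomposition nor any rule for decomposing tensor products or plethysms. Modulo the squares of the variables, the Koszul complex has a basis indexed by symmetric $0/1$ matrices. If a Schur module of shape $\lambda$ occurs in the homology, then both $\lambda$ and its conjugate turn out to be the row sums of such matrices. This leaves only one matrix with row sums $\lambda$, the Ferrers diagram, and the corresponding basis element is visibly a product of the given cycles.

Several ingredients are borrowed. The cycles $Z_t$ below, and the idea of looking at their only term without a square, come from \cite{CKR}. So do the deduction of Corollary~\ref{cor:veronese} and the relation and dimension count in Section~\ref{sec:minimal}, all of which we prove again. Weight spaces of the Koszul complex are described by graphs in \cite{RR,KRW}, and threshold graphs are related to highest weight vectors in \cite{KR}. Inequality \eqref{eq:ineq} is a weak form of the easy half of the Gale--Ryser theorem \cite{Gale,Ryser}, and the difference of its two sides is, up to sign, the Laplacian eigenvalue of \cite{DW}. What we have not seen elsewhere is its application to a partition and its conjugate at once.

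\section{Notation and statement of the results}\label{sec:setup}

From now on $\kk$ has characteristic zero, $V$ is the vector space with basis $x_1,\dots,x_n$, and $S=\Sym(V)$. For $f\in S_2$ write $[f]$ for the corresponding exterior generator of
\[
K=S\otimes\textstyle\bigwedge^* S_2 ,
\]
and put $y_{ij}=y_{ji}=[x_ix_j]$. The $S$-linear derivation $\partial$ with $\partial[f]=f$ makes $K$ the Koszul complex of $\mm^2$. The group $\GL(V)$ acts on $K$, and hence on $H:=H_*(\mm^2)$, by algebra automorphisms. With $\deg x_i=1$ and $\deg y_{ij}=2$, the classes represented in $S_s\otimes\bigwedge^*S_2$ form the \emph{strand}
\[
H^{\langle s\rangle}=\bigoplus_i H_i(\mm^2)_{2i+s}.
\]
The strands define an algebra grading of $H$. We use the same symbol for a cycle and its class.

For $0\le t<n$ let
\[
Z_t=\sum_{j=1}^{t+1}(-1)^{j-1}\,x_j\;y_{1,t+1}\cdots\widehat{y_{j,t+1}}\cdots y_{t+1,t+1}.
\]
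This is a cycle, because $x_{t+1}Z_t=\partial(y_{1,t+1}\cdots y_{t+1,t+1})$ and $K$ is free over $S$. Call a sequence $\mu=(\mu_1,\dots,\mu_s)$ of integers \emph{admissible} if $n>\mu_1>\dots>\mu_s\ge0$; the empty sequence is allowed. Set
\[
Z_\mu=Z_{\mu_1}\cdots Z_{\mu_s}.
\]
Let $(\mu\,|\,\mu)$ be the self-conjugate partition whose diagonal hooks have arm and leg lengths $\mu_1,\dots,\mu_s$. Each self-conjugate partition with at most $n$ rows arises from exactly one admissible $\mu$.

The first theorem contains \cite[Thms.~2.2 and~3.4]{CKR}, as well as the decomposition of \cite{JPW,RR}.

\begin{Theorem}\label{thm:module}
The squarefree monomials $Z_\mu$ generate $H$ as a $\kk[\GL(V)]$-module. More precisely, for each admissible $\mu$ the submodule generated by $Z_\mu$ is isomorphic to the Schur module $\SF^{(\mu|\mu)}(V)$, and $H$ is the direct sum of these submodules.
\end{Theorem}

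For sequences of linear forms $\ab=(a_1,\dots,a_{t+1})$ and $\bb=(b_1,\dots,b_t)$, define as in \cite{BCR}
\[
z_{\ab,\bb}=\sum_{\sigma\in\Symm_{t+1}}\sgn(\sigma)\,a_{\sigma(t+1)}\,[b_1a_{\sigma(1)}]\cdots[b_ta_{\sigma(t)}].
\]
Applying $\partial$ to the $r$th bracket gives an expression symmetric in $a_{\sigma(r)}$ and $a_{\sigma(t+1)}$, whose alternating sum is zero. Thus $z_{\ab,\bb}$ is a cycle, and its class lies in $H^{\langle1\rangle}$. The second theorem is \cite[Thm.~2.3]{CKR}.

\begin{Theorem}\label{thm:algebra}
A minimal generating set of the $\kk$-algebra $H$ is given by the classes $z_{\ab,\bb}$ with $t\ge0$, $\ab=(x_{i_1},\dots,x_{i_{t+1}})$ and $\bb=(x_{j_1},\dots,x_{j_t})$, where
\begin{equation}\label{eq:ssyt}
i_1<i_2<\dots<i_{t+1}\qquad\text{and}\qquad i_1\le j_1\le\dots\le j_t .
\end{equation}
\end{Theorem}

\begin{Corollary}[{\cite[Cor.~2.4]{CKR}}]\label{cor:veronese}
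For $R=\bigoplus_d S_{2d}$, the algebra $H(R)$ is generated by its lowest linear strand.
\end{Corollary}

\begin{proof}
The Koszul complex of $R$ is the subalgebra $R\otimes\bigwedge^*S_2$ of $K$. It is a direct summand of $K$ as a complex, since $\partial$ raises the degree in $S$ by two. Hence $H(R)$ is the subalgebra $\bigoplus_d H^{\langle 2d\rangle}$ of $H$, and $H^{\langle2\rangle}$ is its lowest linear strand. By Theorem~\ref{thm:algebra}, $H^{\langle 2d\rangle}=(H^{\langle1\rangle})^{2d}=(H^{\langle2\rangle})^d$.
\end{proof}

\section{Generating the homology as a representation}\label{sec:module}

Give $x_i$ the weight $\varepsilon_i\in\NN^n$ and $y_{ij}$ the weight $\varepsilon_i+\varepsilon_j$, and write $W_\alpha$ for the part of weight $\alpha$ of a space $W$. We use the following textbook facts \cite[Ch.~I, \S\S1--6 and App.~A]{Mac}.
\begin{itemize}
\item Every polynomial representation of $\GL(V)$ is a direct sum of the irreducible modules $\SF^\lambda(V)$, where $\lambda$ has at most $n$ rows.
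\item The character of $\SF^\lambda(V)$ is the Schur function $s_\lambda$ in $n$ variables, the generating function of the semistandard tableaux of shape $\lambda$. The weight $\lambda$ occurs in it, and every partition occurring as a weight is $\le\lambda$ in dominance order. Conjugation $\lambda\mapsto\lambda'$ reverses this order.
\item The involution $\omega$ of the ring of symmetric functions, given on power sums by $\omega(p_r)=(-1)^{r-1}p_r$, satisfies $\omega(s_\lambda)=s_{\lambda'}$.
\end{itemize}

We first remove the squares. Let
\[
\Kb=K/(x_1^2,\dots,x_n^2,\;y_{11},\dots,y_{nn}).
\]
The projection $K\to\Kb$ is a map of differential graded algebras which preserves weights and commutes with permutations of the variables. It is a quasi-isomorphism. Indeed, $x_1^2,\dots,x_n^2$ is a regular sequence, so its Koszul complex maps quasi-isomorphically onto $S/(x_1^2,\dots,x_n^2)$. Our projection is the tensor product of this map with the Koszul complex on the $x_ix_j$ with $i<j$, which is a bounded complex of free $S$-modules.

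The algebra $\Kb$ has a basis consisting of the monomials
\[
e_M=\prod_{M_{ii}=1}x_i\prod_{i<j,\ M_{ij}=1}y_{ij},
\]
with the factors in some fixed order, where $M$ runs through the symmetric $n\times n$ matrices with entries in $\{0,1\}$. The weight of $e_M$ is the vector of row sums of $M$.

Call a partition \emph{realizable} if it is the vector of row sums of a symmetric $0/1$ matrix of some size. Here we pad partitions and matrices with zeros as needed. Let $D_\lambda$ be the Ferrers diagram of $\lambda$ viewed as a $0/1$ matrix, with a one in position $(i,j)$ exactly when $j\le\lambda_i$. Theorem~\ref{thm:module} will follow from three lemmas.

\begin{Lemma}\label{lem:both}
If $\SF^\lambda(V)$ occurs in $H$, then $\lambda$ and $\lambda'$ are both realizable.
\end{Lemma}

\begin{proof}
The partition $\lambda$ is a weight of $H$, hence of $\Kb$, so it is realizable. To treat $\lambda'$, consider the symmetric series in infinitely many variables
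\[
F=\prod_i\frac1{1-u_i}\prod_{i\le j}(1+u_iu_j),
\qquad
G=\prod_i(1+u_i)\prod_{i<j}(1+u_iu_j).
\]
The coefficient of $u^\alpha$ in $G$ counts the symmetric $0/1$ matrices with row sums $\alpha$. We have $G=\omega(F)$, as one sees from
\[
\log F=\sum_{r\ge1}\frac1r\Bigl(p_r+(-1)^{r-1}\frac{p_r^2+p_{2r}}2\Bigr),
\qquad
\log G=\sum_{r\ge1}\frac{(-1)^{r-1}}r\Bigl(p_r+\frac{p_r^2-p_{2r}}2\Bigr).
\]
Write $F=\sum_\rho c_\rho s_\rho$. For every $n$, the specialization of $F$ to $n$ variables is the character of $K$. Therefore all $c_\rho$ are nonnegative, and $c_\lambda>0$ because $H$ is a subquotient of $K$. It follows that $u^{\lambda'}$ has a positive coefficient in $G=\sum_\rho c_\rho s_{\rho'}$.
\end{proof}

\begin{Lemma}\label{lem:unique}
If $\lambda$ and $\lambda'$ are both realizable, then $\lambda=\lambda'$, and $D_\lambda$ is the only symmetric $0/1$ matrix with row sums $\lambda$.
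\end{Lemma}

\begin{proof}
Let $M$ be any such matrix. Its column sums are also $\lambda$, and moving the ones in each row as far left as possible turns $M$ into $D_\lambda$. Hence
\begin{equation}\label{eq:ineq}
\sum_j j\lambda_j=\sum_{i,j}j\,M_{ij}\;\ge\;\sum_{i,j}j\,(D_\lambda)_{ij}=\sum_j j\lambda'_j ,
\end{equation}
with equality only if $M=D_\lambda$. The same inequality for the realizable partition $\lambda'$ goes in the opposite direction. So $M=D_\lambda$, and the symmetry of $M$ gives $\lambda=\lambda'$.
\end{proof}

\begin{Lemma}\label{lem:product}
Let $\mu$ be admissible and $\lambda=(\mu\,|\,\mu)$. There is a permutation $w$ of the variables such that $wZ_\mu$ has image $\pm e_{D_\lambda}$ in $\Kb$.
\end{Lemma}

\begin{proof}
All terms of $Z_t$ but the last contain $y_{t+1,t+1}$, so the image of $Z_t$ is $\pm x_{t+1}y_{1,t+1}\cdots y_{t,t+1}$. The image of $Z_\mu$ is therefore $\pm e_M$, where
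\[
M_{ij}=1\iff\max(i,j)\in\{\mu_1+1,\dots,\mu_s+1\}.
\]
We check by induction on $n$ that $M$ and $D_\lambda$ differ by a simultaneous permutation of rows and columns, the case $n=0$ being trivial. If $n-1$ occurs in $\mu$, then the last row and column of $M$, and the first row and column of $D_\lambda$, consist of ones. Deleting them leaves the two matrices of size $n-1$ attached to $(\mu_2,\dots,\mu_s)$. Otherwise both matrices have zero last row and column, and deleting these leaves the two matrices of size $n-1$ attached to $\mu$.
\end{proof}

\begin{Example}
For $n=4$ and $\mu=(3,1)$ we have $\lambda=(4,3,2,1)$. The image of $Z_3Z_1$ is $\pm x_4y_{14}y_{24}y_{34}\cdot x_2y_{12}$, and listing the indices in the order $4,2,1,3$ turns
\[
M=\left(\begin{smallmatrix}0&1&0&1\\1&1&0&1\\0&0&0&1\\1&1&1&1\end{smallmatrix}\right)
\qquad\text{into}\qquad
D_\lambda=\left(\begin{smallmatrix}1&1&1&1\\1&1&1&0\\1&1&0&0\\1&0&0&0\end{smallmatrix}\right).
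\]
\end{Example}

\begin{proof}[Proof of Theorem~\ref{thm:module}]
Let $\mu$ be admissible and $\lambda=(\mu\,|\,\mu)$. The matrix $D_\lambda$ realizes $\lambda=\lambda'$, so by Lemma~\ref{lem:unique} the complex $\Kb_\lambda$ is spanned by the single element $e_{D_\lambda}$. Its differential is then zero, and Lemma~\ref{lem:product} gives
\begin{equation}\label{eq:line}
H_\lambda=\kk\cdot wZ_\mu\neq0\qquad\text{for some permutation $w$ of the variables.}
\end{equation}

Now let $W\cong\SF^\lambda(V)$ be any irreducible submodule of $H$. By Lemmas~\ref{lem:both} and~\ref{lem:unique}, $\lambda=(\mu\,|\,\mu)$ for an admissible $\mu$. Since $W_\lambda\ne0$, it follows from \eqref{eq:line} that $W$ contains $wZ_\mu$. So $W$ is the submodule generated by $Z_\mu$. As $H$ is a direct sum of irreducible submodules, the $Z_\mu$ generate $H$, and no shape occurs twice.

It remains to see that every $\lambda=(\mu\,|\,\mu)$ with $\mu$ admissible does occur. By \eqref{eq:line}, $\lambda$ is a weight of some summand $\SF^\rho(V)$ of $H$, so $\lambda\le\rho$. Both partitions are self-conjugate, so conjugating gives $\rho\le\lambda$. Thus $\rho=\lambda$.
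\end{proof}

\section{Minimal algebra generators}\label{sec:minimal}

The cycle $z_{\ab,\bb}$ is linear in each entry and alternating in $\ab$. It is symmetric in $\bb$, since exchanging two entries of $\bb$ amounts to exchanging two brackets and composing $\sigma$ with a transposition. Moreover, $g\cdot z_{\ab,\bb}=z_{g\ab,g\bb}$ for $g\in\GL(V)$, and
\[
z_{(x_1,\dots,x_{t+1}),\,(x_{t+1},\dots,x_{t+1})}=(-1)^t\,t!\,Z_t .
\]

\begin{proof}[Proof of Theorem~\ref{thm:algebra}]
Let $L_t\subseteq H_t(\mm^2)_{2t+1}$ be the span of the classes $z_{\ab,\bb}$ with $\bb$ of length $t$. It is zero for $t\ge n$. For $t<n$ it is $\GL(V)$-stable and contains $Z_t$. The subalgebra generated by the $L_t$ is therefore $\GL(V)$-stable and contains every $Z_\mu$, so it equals $H$ by Theorem~\ref{thm:module}.

Consequently $H^{\langle0\rangle}=\kk$, the algebra $H$ is generated by $H^{\langle1\rangle}=\bigoplus_tL_t$, and any basis of this strand is a minimal generating set. The only monomial $Z_\mu$ of the same bidegree as $L_t$ is $Z_t$, so Theorem~\ref{thm:module} also gives $L_t\cong\SF^{(t+1,1^t)}(V)$. Conditions \eqref{eq:ssyt} describe the semistandard tableaux with first column $i_1,\dots,i_{t+1}$ and first row $i_1,j_1,\dots,j_t$. The number of proposed generators in $L_t$ is thus $\dim L_t$, and it suffices to show that they span.

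By multilinearity and the symmetries above, $L_t$ is spanned by the $z_{\ab,\bb}$ on variables with $i_1<\dots<i_{t+1}$ and $j_1\le\dots\le j_t$. Such an element fails \eqref{eq:ssyt} only if $t\ge1$ and $j_1<i_1$. In that case put $(c_0,\dots,c_{t+1})=(x_{j_1},x_{i_1},\dots,x_{i_{t+1}})$. Summing over the permutations $\sigma$ of $\{0,\dots,t+1\}$, we have
\[
\sum_\sigma\sgn(\sigma)\,c_{\sigma(t+1)}\,[c_{\sigma(0)}c_{\sigma(1)}]\,[b_2c_{\sigma(2)}]\cdots[b_tc_{\sigma(t)}]=0,
\]
because the first bracket is symmetric in its two factors. Grouping the terms by $r=\sigma(0)$ gives the relation of \cite[Lemma~4.1]{CKR},
\[
\sum_{r=0}^{t+1}(-1)^r\,z_{(c_0,\dots,\widehat{c_r},\dots,c_{t+1}),\,(c_r,b_2,\dots,b_t)}=0 .
\]
The term $r=0$ is $z_{\ab,\bb}$. In each other term, the indices of the first sequence increase strictly and start with $j_1$, while those of the second are all at least $j_1$. After its second sequence is sorted, each of these terms satisfies \eqref{eq:ssyt}.
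\end{proof}

\end{document}
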